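\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\rad}{rad}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
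\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\cz}{\mathcal Z}
\newcommand{\oc}{\overline{\mathcal C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\condF}[1]{\ensuremath{(\mathrm F^{#1})}}
\newcommand{\condC}[1]{\ensuremath{(\mathrm C^{#1})}}
\newcommand{\condG}{\ensuremath{(\mathrm G_n)}}

\begin{document}
\title[Criteria for graded Higgs categories]{Frobenius and cluster-tilting criteria\\ for graded Higgs categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=\bigoplus_{p,q\le0}A_p^q$ be a smooth differential bigraded algebra with $H^0(A)_0$ finite dimensional, let $e$ be an idempotent and let $B=A/^{\mathbf L}AeA$. To a non-decreasing function $f\colon\Z\to\Z$, Fan and Wu attach a graded Higgs category $\ch_f^\Z(A,e)$. Assuming relative Serre duality, they give sufficient conditions for it to be Frobenius and for $\cm_f=\add\{A(-p)[f(p)]\mid p\in\Z\}$ to be cluster-tilting in it.

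We give necessary and sufficient conditions for both properties, for every $f$. The Higgs category has enough projectives exactly when $f$ is unbounded below or $Ae$ is pseudo-coherent over $eAe$, and dually for injectives. Whether or not it is Frobenius, its stable category is an explicit subcategory of the graded cluster category of $B$. In Calabi--Yau dimension at least two, the cluster-tilting property forces the quasi-periodicity of $f$ imposed by Fan and Wu, but it does not force the Frobenius property. Both criteria are deduced from results which assume no Serre duality. Examples come from framed non-Dynkin quivers, vector bundles on the projective plane and non-isolated quotient singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The cluster categories of \cite{BMRRT} were extended by Amiot \cite{Amiot} and Guo \cite{Guo} to the quotients $\per(\Gamma)/\pvd(\Gamma)$, where $\Gamma$ is a Calabi--Yau dg algebra with finite-dimensional $H^0(\Gamma)$. Iyama and Yang \cite{IY18,IY20} placed this construction within silting theory. To accommodate frozen variables, Wu \cite{Wu23,Wu25} and Keller--Wu \cite{KW} introduced Higgs categories, which are Frobenius extriangulated when the unfrozen part is Jacobi-finite.

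Fan and Wu \cite{FW} recently developed an Adams-graded version. It depends on a non-decreasing function $f$ which couples the Adams shift to the cohomological shift. Their main theorem applies when the unfrozen part is Jacobi-finite or when $f$ is unbounded in both directions. This is exactly the range in which the method of \cite{IY20} is available: elsewhere, either truncations of perfect modules are infinite dimensional or the silting subcategory is not dualizing \cite[Theorem~3.6 and Lemma~4.6]{FW}. In particular, the most basic choice $f=0$ is excluded whenever the unfrozen part is Jacobi-infinite.

Our aim is to determine, for every $f$, when each conclusion of that theorem holds. Outside the range just described, the Frobenius property and the cluster-tilting property turn out to be independent of each other.

\subsection{Main results}
Throughout, $k$ is a field and $A=\bigoplus_{p,q\le0}A^q_p$ is a graded homologically smooth differential bigraded (dbg) $k$-algebra with $\dim_kH^0(A)_0<\infty$. Here $p$ is the Adams degree and $q$ the cohomological degree. We fix an idempotent $e\in A^0_0$, write $B=A/^{\mathbf L}AeA$, and regard
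\[S=H^0(A)_0/\rad H^0(A)_0\]
as an $A$-bimodule in bidegree $(0,0)$. A simple $S$-module is \emph{unfrozen} if $e$ annihilates it. For a non-decreasing function $f\colon\Z\to\Z$, set
\[\cm_f=\add\{A(-p)[f(p)]\mid p\in\Z\},\qquad \cp_f=\add\{eA(-p)[f(p)]\mid p\in\Z\}.\]
Let $\pvd_e^\Z(A)$ consist of the modules $X$ with finite-dimensional total cohomology and $Xe\simeq0$. Following \cite{FW}, let $\cc^\Z(A,e)$ and $\cc^\Z(B)$ be the idempotent completions of $\per^\Z(A)/\pvd_e^\Z(A)$ and $\per^\Z(B)/\pvd^\Z(B)$. The \emph{graded Higgs category} is
\[\ch_f^\Z(A,e)=\{X\in\cc^\Z(A,e)\mid \Hom(X,\cp_f[>0])=0=\Hom(\cp_f,X[>0])\}.\]
It is closed under extensions, hence extriangulated \cite{NP}. The basic hypothesis of \cite{FW} is the following.

\begin{Ass}\label{ass:CY}
There are integers $a,d$ and a dbg automorphism $\alpha$ of $A$ with $\alpha(e)=e$ such that $\bS=(-)_\alpha(a)[d+1]$ satisfies $D\Hom(F,Y)\cong\Hom(Y,\bS F)$, bifunctorially in $F\in\pvd_e^\Z(A)$ and $Y\in\per^\Z(A)$.
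\end{Ass}

Suppose that Assumption~\ref{ass:CY} holds, that $\cp_f$ is functorially finite in $\cm_f$, and that
\begin{equation}\label{eq:FW}
\dim_kH^0(B)<\infty\quad\text{or}\quad f\text{ is unbounded both below and above.}
\end{equation}
Then \cite[Theorem~4.11]{FW} states that $\ch_f^\Z(A,e)$ is Frobenius with projective--injectives $\cp_f$ and stable category $\cc^\Z(B)$. It also states that $\cm_f$ is $(d+r)$-cluster-tilting if $f(p)-f(p-a)=r$ for all $p$ and $d+r\ge1$.

Our criteria are expressed by four conditions.
\begin{itemize}
\item[\condF-] $f$ is unbounded below, or $\dim_kH^q(B\lten_AS)<\infty$ for every $q$.
\item[\condF+] $f$ is unbounded above, or $\dim_kH^q(S\lten_AB)<\infty$ for every $q$.
\item[\condC-] $f$ is unbounded below, or every finitely presented graded right $H^0(A)$-module annihilated by $e$ is finite dimensional.
\item[\condC+] $f$ is unbounded above, or every finitely presented graded left $H^0(A)$-module annihilated by $e$ is finite dimensional.
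\end{itemize}
By Lemma~\ref{lem:betti}, the second alternative in \condF- says that $Ae$ is \emph{pseudo-coherent} over $eAe$, in the sense that $\bigoplus_p\mathrm{Ext}^j_{eAe}(Ae,Se(p))$ is finite dimensional for each $j$. For Ginzburg dg algebras it can be read off from the arrows at the frozen vertices; see Section~\ref{sec:examples}.

\begin{Thm}[Theorem~\ref{thm:CY}]\label{intro:CY}
Suppose that Assumption~\ref{ass:CY} holds with $d\ge1$ and that $B\not\simeq0$. Let $f$ be any non-decreasing function.
\begin{enumerate}
\item In $\ch_f^\Z(A,e)$, the projective objects and the injective objects are precisely the objects of $\cp_f$. There are enough projectives if and only if \condF- holds, and enough injectives if and only if \condF+ holds. When both hold, the stable category is $\cc^\Z(B)$.
\item For $n\ge1$, the subcategory $\cm_f$ is $n$-cluster-tilting in $\ch_f^\Z(A,e)$ if and only if
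\[f(p)-f(p-a)=n-d\quad\text{for all }p\in\Z\]
and \condC-, \condC+ hold. If $n>d$, the last two conditions follow from the first.
\end{enumerate}
\end{Thm}

We derive this from two results which do not use Assumption~\ref{ass:CY}. The first needs only the following consequence of it:
\begin{equation}\label{eq:O}\tag{O}
\Hom(F,eA)=0\quad\text{for all }F\in\pvd_e^\Z(A).
\end{equation}

\begin{Thm}[Theorem~\ref{thm:Frobenius}]\label{intro:Frobenius}
Assume \eqref{eq:O}. For every $f$, the derived quotient identifies $\ch_f^\Z(A,e)/[\cp_f]$ with the full subcategory of $\cc^\Z(B)$ formed by the $Y\in\per^\Z(B)$ such that
\begin{equation}\label{eq:image}
\sum_{q+f(p)\ge0}\dim_kH^q(Y\lten_AS)_p<\infty,\qquad
\sum_{q-f(-p)\ge0}\dim_kH^q(S\lten_AY^*)_p<\infty,
\end{equation}
where $Y^*=\RHom_B^\Z(Y,B)$. This subcategory is all of $\cc^\Z(B)$ if and only if $\ch_f^\Z(A,e)$ is Frobenius with projective--injectives $\cp_f$, if and only if \condF- and \condF+ hold.
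\end{Thm}

The second needs no additional hypothesis. It replaces Serre duality by an Artin--Schelter condition whose parameters may vary with the vertex, and shows that this condition is necessary.

\begin{Thm}[Theorem~\ref{thm:CT}]\label{intro:CT}
For every $f$ and every $n\ge1$, the following are equivalent.
\begin{itemize}
\item[(a)] The functor $\per^\Z(A)\to\cc^\Z(A,e)$ is bijective on $\Hom(\cm_f,\cm_f[j])$ for $j\le0$, and it maps $\cm_f$ onto an $n$-cluster-tilting subcategory of $\ch_f^\Z(A,e)$.
\item[(b)] Conditions \condC- and \condC+ hold, and so does the following.
\begin{itemize}
\item[\condG] For every unfrozen simple right module $L$, the dual $\RHom_A^\Z(L,A)$ is an unfrozen simple left module placed in some bidegree $(a_L,d_L+1)$, and $d_L+f(p)-f(p-a_L)=n$ for all $p\in\Z$.
\end{itemize}
\end{itemize}
\end{Thm}

Condition \eqref{eq:FW} implies all of \condF\pm\ and \condC\pm. Hence these results recover the Frobenius and cluster-tilting assertions of \cite[Theorem~4.11]{FW} for all $d$, and show that the Noetherian or functorial-finiteness hypothesis there is superfluous (Remark~\ref{rem:FW}). For ungraded complete relative Ginzburg algebras with Jacobi-finite unfrozen part, the automatic existence of frozen approximations is due to Keller--Wu \cite{KW}. Beyond \eqref{eq:FW}, several new phenomena occur.
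\begin{itemize}
\item For a non-isolated Gorenstein quotient singularity, $\ch_f^\Z(A,e)$ is Frobenius for every $f$, while $\cm_0$ is cluster-tilting only if $\dim_kA/AeA<\infty$.
\item For a framed non-Dynkin quiver, $\cm_0$ is cluster-tilting but $\ch_0^\Z(A,e)$ is not Frobenius. In a similar example, $\ch_0^\Z(A,e)/[\cp_0]$ is the category of vector bundles on $\mathbb P^2$.
\item Noetherianity of $H^0(A)$ does not imply the Frobenius property, even when $f$ is unbounded above.
\end{itemize}

We use the silting reduction of \cite{IY18} and the fundamental-domain argument of \cite{Amiot,Guo,IY20}. The implication (a)$\Rightarrow$(b) of Theorem~\ref{intro:CT} is in the spirit of Iyama's higher Auslander correspondence \cite{Iyama} and of its dg version by Tomonaga \cite{Tomonaga}. The latter concerns cluster-tilting subcategories of triangulated categories and the quotient by all finitely presented modules. Here only finite-dimensional unfrozen modules are killed, no coherence is assumed, and the ambient category may have neither enough projectives nor enough injectives.

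\subsection{Contents}
Section~\ref{sec:prelim} collects facts on truncations and quotients. Section~\ref{sec:Frobenius} describes the stable category and proves the Frobenius criterion. Section~\ref{sec:CT} proves the cluster-tilting criterion. Section~\ref{sec:CY} treats the relative Calabi--Yau case, and Section~\ref{sec:examples} contains the examples.

\subsection*{Notation and conventions}
As in \cite{FW}, we have $V(m)^q_p=V^q_{p+m}$ and $V[m]^q_p=V^{q+m}_p$, and $D$ is the graded $k$-dual. Modules are right modules unless stated otherwise. We abbreviate
\begin{gather*}
\ct=\per^\Z(A),\quad \cn=\pvd_e^\Z(A),\quad \cc=\cc^\Z(A,e),\quad \oc=\cc^\Z(B),\quad \ch=\ch_f^\Z(A,e),\\
\cm=\cm_f,\quad \cp=\cp_f,\quad M_p=A(-p)[f(p)],\quad P_p=eA(-p)[f(p)].
\end{gather*}
From now on, $\Hom$ without a subscript is taken in $\cd^\Z(A)$. A module over $\cm$ or $\cp$ is called finite dimensional if the sum of its values at all the $M_p$, respectively $P_p$, is finite dimensional.

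\section{Preliminaries}\label{sec:prelim}

\subsection{Truncations and duality}
Since $A$ lies in non-positive bidegrees and $f$ is non-decreasing, $\cm$ is a silting subcategory of $\ct$, and
\begin{equation}\label{eq:hom}
\Hom(M_p,M_{p'})=\begin{cases}H^0(A)_{p-p'}&\text{if }f(p)=f(p'),\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $(\cd^{\le0},\cd^{\ge0})$ be the associated $t$-structure on $\cd^\Z(A)$; see \cite[Section~3]{FW}. Its heart is the category of $\cm$-modules. Its cohomology functors are $H^j_f(X)=\Hom(-,X[j])|_\cm$, and the value of $H_f^j(X)$ at $M_p$ is $H^{j-f(p)}(X)_p$. We write $\tau^{\le j}$ and $\tau^{>j}$ for the truncations. The same description applies to $eAe$, with $\cp$ in place of $\cm$.

By smoothness, every left or right dbg $A$-module with finite-dimensional total cohomology is perfect. In particular $\cn\subseteq\ct$. The $t$-structure restricts to a bounded $t$-structure on $\cn$. We put $\cn^{\le j}=\cn\cap\cd^{\le j}$ and denote the heart by $\ca$. It consists of the finite-dimensional $\cm$-modules vanishing on $\cp$. Its simple objects are the $L(-p)[f(p)]$ with $L$ unfrozen simple.

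Put
\[\ct_+=\bigcup_{m\ge0}\cm*\cm[1]*\cdots*\cm[m],\qquad \ct_-=\bigcup_{m\ge0}\cm[-m]*\cdots*\cm[-1]*\cm.\]
By \cite[Proposition~2.8]{IY18}, these form a bounded co-$t$-structure on $\ct$. In particular, for $m\ge0$,
\begin{equation}\label{eq:cot}
\begin{gathered}
\ct=\ct_-*\ct_+[1],\qquad \Hom(\ct_-,\ct_+[1])=0,\qquad \ct_+=\ct\cap\cd^{\le0},\\
\ct_+\cap\ct_-[m]=\cm*\cm[1]*\cdots*\cm[m].
\end{gathered}
\end{equation}
If $X\in\ct_+$, then $X\in\cm*\cm[1]*\ct_+[2]$, so $H_f^0(X)$ is finitely presented. We also put
\[\cz_+=\{X\in\ct\mid\Hom(\cp,X[>0])=0\},\qquad \cz_-=\{X\in\ct\mid\Hom(X,\cp[>0])=0\},\]
and $\cz=\cz_+\cap\cz_-$. These subcategories are closed under extensions, and $\ct_\pm\subseteq\cz_\pm$.

Let $f^\circ(p)=-f(-p)$. A superscript $\circ$ indicates a category formed from $(A^\op,e,f^\circ)$. The duality $(-)^\vee=\RHom^\Z_A(-,A)$ between $\ct$ and $\ct^\circ$ takes $\cm,\cp,\ct_\pm,\cz_\pm$ to $\cm^\circ,\cp^\circ,\ct^\circ_\mp,\cz^\circ_\mp$. Passing to $(A^\op,e,f^\circ)$ interchanges \condF- with \condF+, and \condC- with \condC+.

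\subsection{The derived quotient and the cluster categories}
We use the following standard facts; see \cite[Section~2.2]{FW}. The algebra $B$ lies in non-positive bidegrees, and $H^0(B)=H^0(A)/(e)$. Restriction identifies $\cd^\Z(B)$ with $\{X\in\cd^\Z(A)\mid Xe\simeq0\}$. Its left adjoint $\pi=-\lten_AB$ fits into triangles
\begin{equation}\label{eq:rec}
Xe\lten_{eAe}eA\longrightarrow X\longrightarrow\pi X\longrightarrow (Xe\lten_{eAe}eA)[1].
\end{equation}
It induces a fully faithful functor $\ct/\thick\cp\to\per^\Z(B)$ and an equivalence $\cn\to\pvd^\Z(B)$. In particular $\pvd^\Z(B)\subseteq\per^\Z(B)$.

Call a bigraded complex $X$ \emph{admissible} if every $H^q(X)_p$ is finite dimensional and there are $p_0,q_0$ such that $H^q(X)_p=0$ unless $p\le p_0$ and $q\le q_0$. The next lemma is a graded form of \cite[Proposition~2.5]{KY}; compare \cite[Lemma~3.5]{FW}.

\begin{Lem}\label{lem:finite}
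Perfect modules over $A$ and over $B$ are admissible, and so is $\pi X\lten_AS$ for $X\in\ct$. If $\dim_kH^0(B)<\infty$, then $H^q(B\lten_AS)$ and $H^q(S\lten_AB)$ are finite dimensional for all $q$.
\end{Lem}

\begin{proof}
The vanishing condition is clear. For finiteness, take $f(p)=p$. By \eqref{eq:hom}, finitely generated $\cm$-modules are then finite dimensional. If $X\in\ct\cap\cd^{\le m}$, then $H_f^m(X)$ is finite dimensional, hence perfect, and so $\tau^{\le m-1}X\in\ct$. By descending induction, every $H^j_f(X)$ is finite dimensional.

The same argument applies to $B$. If $\dim_kH^0(B)<\infty$, it also applies to $B$ with $f=0$, and shows that each $H^q(B)$ is finite dimensional. Finally, $S$ is perfect over $A$ on each side. So, as bigraded complexes, $X\lten_AB\lten_AS$ and $S\lten_AB$ lie in the thick subcategory generated by the $B(r)$, $r\in\Z$.
\end{proof}

\begin{Lem}\label{lem:quotients}
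We have $\cc=\ct/\cn$ and $\oc=\per^\Z(B)/\pvd^\Z(B)$, without idempotent completion. Moreover, $\pi$ induces equivalences $\ct/\thick\cp\simeq\per^\Z(B)$ and $\cc/\thick\cp\simeq\oc$.
\end{Lem}

\begin{proof}
There is an exact localization sequence $K_0(\ct)\to K_0(\cc)\to K_{-1}(\cn)$ \cite{Schlichting}. The group $K_{-1}$ of a small stable $\infty$-category with a bounded $t$-structure vanishes \cite[Theorem~1.1]{AGH}. Hence $K_0(\ct/\cn)\to K_0(\cc)$ is surjective. A dense triangulated subcategory is determined by its image in the Grothendieck group \cite[Theorem~2.1]{Thomason}, so $\ct/\cn=\cc$. The proof for $B$ is the same.

Idempotents lift along the surjection $H^0(A)_0\to H^0(B)_0$ of finite-dimensional algebras. Thus the essential image of $\ct/\thick\cp$ is a triangulated subcategory containing the silting subcategory $\add\{B(p)\mid p\in\Z\}$. By \eqref{eq:cot} for $B$, it is all of $\per^\Z(B)$. The last equivalence follows on dividing by $\cn\simeq\pvd^\Z(B)$.
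\end{proof}

We therefore regard $\cc$ and $\oc$ as Verdier quotients of $\ct$, with the same objects as $\ct$. Let $\rho\colon\ct\to\cc$ be the quotient functor. The following lemma goes back to \cite{Amiot}; see also \cite{IY20} and \cite[Appendix~A]{FW}. We include the proof because the $t$-structure need not restrict to $\ct$.

\begin{Lem}\label{lem:compare}
If $X\in\ct_+$ and $Y\in\ct$ satisfies $\Hom(\cn^{\le1},Y)=0$, then $\rho\colon\Hom(X,Y)\to\Hom_\cc(X,Y)$ is bijective.
\end{Lem}

\begin{proof}
Every morphism from $X$ to an object $F\in\cn$ factors through $\tau^{\le0}F$. Since $\Hom(\tau^{\le0}F,Y)=0$, this gives injectivity.

Represent a morphism in $\cc$ by $X\xleftarrow{s}X'\xrightarrow{g}Y$, where the cone $F$ of $s$ lies in $\cn$. Replacing $X'$ by the cocone of a lift $X\to\tau^{\le0}F$, we may assume that $F\in\cn^{\le0}$. Then $\Hom(F[-1],Y)=0$, so $g$ factors through $s$.
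\end{proof}

\section{Frobenius structure on graded Higgs categories}\label{sec:Frobenius}

\subsection{Frozen approximations}
This subsection takes place in $\ct$ and does not use \eqref{eq:O}. Its statements therefore have duals, obtained by passing to $(A^\op,e,f^\circ)$. The first one produces objects of $\cz$ without using any approximation.

\begin{Lem}\label{lem:trunc}
Let $X\in\cz_+$, and choose a triangle $X''\to X'\to X\to X''[1]$ with $X'\in\ct_-$ and $X''\in\ct_+$. Then $X'\in\cz$, and every morphism from an object of $\ct_-$ to $X$ factors through $X'$. If $X\in\cz$, then also $X''\in\cz$.
\end{Lem}

\begin{proof}
We have $X'\in\ct_-\subseteq\cz_-$ and $X'\in\ct_+*\cz_+\subseteq\cz_+$. The factorization follows from \eqref{eq:cot}. If $X\in\cz_-$, then $X''\in X[-1]*X'\subseteq\cz_-$.
\end{proof}

Put $S_p=S(-p)[f(p)]$. For $X\in\ct$ and $j\in\Z$, define
\[b_j(X)=\sum_{p\in\Z}\dim_k\Hom_{\cd^\Z(eAe)}(Xe,S_pe[j])\in\mathbb N\cup\{\infty\}.\]
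Then $b_j(X[1])=b_{j-1}(X)$, and $b_j$ is subadditive on triangles. We use the same notation on $\ct^\circ$.

\begin{Lem}\label{lem:betti}
Let $X\in\ct$.
\begin{enumerate}
\item $b_j(X)$ is finite if and only if $\sum_{q+f(p)=-j-1}\dim_kH^q(\pi X\lten_AS)_p$ is finite.
\item If $X\in\cz_+$, then $b_j(X)=0$ for $j<0$, and $X$ has a right $\cp$-approximation if and only if $b_0(X)<\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The triangle \eqref{eq:rec} gives exact sequences
\begin{multline*}
\Hom(X,S_p[j])\to\Hom_{\cd^\Z(eAe)}(Xe,S_pe[j])\\
\to\Hom(\pi X,S_p[j+1])\to\Hom(X,S_p[j+1]).
\end{multline*}
Since $X$ is perfect, the sums over $p$ of the outer terms are finite dimensional. As $DS\cong S$, tensor--Hom adjunction identifies the third term with the dual of $H^{-j-1-f(p)}(\pi X\lten_AS)_p$.

(2) For the $t$-structure on $\cd^\Z(eAe)$, the object $Xe$ lies in the aisle and $S_pe$ lies in the heart. This gives the vanishing. It also identifies the morphisms $Xe\to S_pe$ with the morphisms of $\cp$-modules $V\to S_pe$, where $V=\Hom(-,X)|_\cp$. The modules $S_pe$ are semisimple, and every simple $\cp$-module occurs in exactly one of them. Hence $b_0(X)<\infty$ if and only if $V/V\rad\cp$ is finite dimensional.

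Now $V(P_p)=0$ for $p\gg0$, we have $\Hom(P_p,P_{p'})=0$ for $p>p'$, and the endomorphism algebra of $P_p$ is finite dimensional. Nakayama's lemma and descending induction on $p$ show that lifts of generators of $V/V\rad\cp$ generate $V$. So $b_0(X)<\infty$ if and only if $V$ is finitely generated, that is, if and only if $X$ has a right $\cp$-approximation.
\end{proof}

\begin{Prop}\label{prop:approx}
The following are equivalent.
\begin{itemize}
\item[(a)] Every object of $\cz$ has a right $\cp$-approximation.
\item[(b)] Every object of $\cz_+$ has a right $\cp$-approximation.
\item[(c)] $b_j(X)<\infty$ for all $X\in\ct$ and $j\in\Z$.
\item[(d)] Condition \condF- holds.
\end{itemize}
\end{Prop}

\begin{proof}
Clearly (b) implies (a). Conversely, for $X\in\cz_+$, compose the morphism $X'\to X$ of Lemma~\ref{lem:trunc} with a right $\cp$-approximation of $X'\in\cz$. Since $\cp\subseteq\ct_-$, the result is a right $\cp$-approximation of $X$.

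Lemma~\ref{lem:betti}(2) gives (c)$\Rightarrow$(b). Assume (b). Every object of $\ct$ has a shift in $\cz_+$, so it suffices to prove (c) for $X\in\cz_+$. The case $j\le0$ is Lemma~\ref{lem:betti}(2). Complete a right $\cp$-approximation to a triangle $X_1\to P\to X\to X_1[1]$. Then $X_1\in\cz_+$, and $b_{j+1}(X)\le b_j(X_1)$ for $j\ge0$ because $b_{j+1}(P)=0$. Induction on $j$ proves (c).

The objects with all $b_j$ finite form a thick subcategory, so (c) may be tested on the $A(r)$. By Lemma~\ref{lem:betti}(1), it is equivalent to
\begin{equation}\label{eq:rows}
\sum_{p\in\Z}\dim_kH^{w-f(p)}(B\lten_AS)_{p+r}<\infty\qquad\text{for all }w,r\in\Z.
\end{equation}
Since $B\lten_AS$ is admissible, every term is finite and the terms vanish for $p\gg0$. If $f$ is unbounded below, they also vanish for $p\ll0$, so \eqref{eq:rows} holds. Otherwise $f(p)$ equals a constant $c$ for $p\ll0$. The sum is then finite if and only if $H^{w-c}(B\lten_AS)$ is finite dimensional. This proves (c)$\Leftrightarrow$(d).
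\end{proof}

\begin{Cor}\label{cor:noetherian}
If $H^0(A)$ is graded right Noetherian and every $H^q(A)$ is a finitely generated right $H^0(A)$-module, then \condF- holds for every $f$. The corresponding left-hand conditions imply \condF+.
\end{Cor}

\begin{proof}
It suffices to treat $f=0$. For $X\in\ct$, the module $H^0(X)$ is graded Noetherian. So $H^0(X)eH^0(A)$ is generated by finitely many homogeneous elements of $H^0(X)e$. These generate $H^0(X)e$ over $eH^0(A)e$, and hence define a right $\cp_0$-approximation of $X$. Apply Proposition~\ref{prop:approx}.
\end{proof}

\subsection{The stable category}
In this subsection we assume \eqref{eq:O}. Then $\thick\cp$ is orthogonal to $\cn$ on both sides, so $\rho$ is bijective on morphisms from or to $\thick\cp$. Hence $\ch$ is the full subcategory of $\cc$ on the objects of $\cz$. Moreover, $\cp$ is presilting and closed under direct summands in $\cc$.

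The next statement is \cite[Lemma~3.4]{IY18}. We recall the proof to make clear that it needs no approximations.

\begin{Lem}\label{lem:IY}
For $X\in\cz_-$ and $Y\in\cz_+$, the map $\Hom_\cc(X,Y)\to\Hom_{\oc}(X,Y)$ is surjective, and its kernel consists of the morphisms factoring through $\cp$. In particular, $\Hom_\cc(X,Y[j])\cong\Hom_{\oc}(X,Y[j])$ for $j>0$.
\end{Lem}

\begin{proof}
We work in $\cc$. Let $(\cs_-,\cs_+)$ be the co-$t$-structure on $\cs=\thick\cp$ defined by $\cp$. Then $\Hom_\cc(X,\cs_+[1])=0=\Hom_\cc(\cs_-,Y[1])$. For $K\in\cs$, choose a triangle $K_-\to K\to K_+[1]\to K_-[1]$ with $K_\pm\in\cs_\pm$.

Represent a morphism in $\oc$ by $X\to Y'\leftarrow Y$, where $Y\to Y'$ has cone $K\in\cs$. The map $K_-\to K$ lifts to $Y'$. Replacing $Y'$ by the cone of the lift, we may assume that $K\in\cs_+[1]$. Then $X\to Y'$ factors through $Y$.

A morphism $X\to Y$ which vanishes in $\oc$ factors through some $K\in\cs$, hence through $K_-$. Since $K_-\in\cs_-[-1]*\cp$, it factors through $\cp$.
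\end{proof}

\begin{Thm}\label{thm:Frobenius}
Assume \eqref{eq:O}.
\begin{enumerate}
\item The functor $\ch/[\cp]\to\oc$ is fully faithful. An object $Y\in\per^\Z(B)$ lies in its essential image if and only if it satisfies \eqref{eq:image}.
\item Every object of $\ch$ admits a deflation from an object of $\cp$ if and only if \condF- holds. Every object admits an inflation into an object of $\cp$ if and only if \condF+ holds.
\item The following are equivalent:
\begin{itemize}
\item[(a)] $\ch$ is Frobenius with projective--injective subcategory $\cp$;
\item[(b)] $\ch/[\cp]\to\oc$ is an equivalence;
\item[(c)] \condF- and \condF+ hold.
\end{itemize}
In this case the functor in \textup{(b)} is a triangle equivalence.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Full faithfulness is Lemma~\ref{lem:IY}. By Lemma~\ref{lem:quotients}, we may write $Y=\pi X$ with $X\in\ct$, and then $Y^*\simeq B\lten_AX^\vee$. By admissibility, only finitely many values of $q+f(p)$ contribute to the first sum in \eqref{eq:image}, and similarly for the second. So Lemma~\ref{lem:betti}(1) and its dual show that \eqref{eq:image} is equivalent to
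\begin{equation}\label{eq:negative}
b_j(X)<\infty\quad\text{and}\quad b_j(X^\vee)<\infty\qquad\text{for all }j<0.
\end{equation}
All the numbers $b_j(K)$ and $b_j(K^\vee)$ are finite for $K\in\cp$. They vanish for $K\in\cn$, since $Ke\simeq0$ and, by \eqref{eq:O}, $eK^\vee\simeq0$. They are therefore finite on the kernel of $\ct\to\oc$, so \eqref{eq:negative} depends only on the isomorphism class of $X$ in $\oc$. It holds for $X\in\cz$ by Lemma~\ref{lem:betti}(2).

Conversely, assume \eqref{eq:negative}. Suppose that $X[m]\in\cz_+$ with $m>0$. Since $b_0(X[m])=b_{-m}(X)$ is finite, there is a right $\cp$-approximation $P\to X[m]$. The cone $X_1$ of $P[-m]\to X$ satisfies $X_1[m-1]\in\cz_+$ and is isomorphic to $X$ in $\oc$. After finitely many such steps, we may assume that $X\in\cz_+$.

Next suppose that $X[-m]\in\cz_-$ with $m>0$. Dually, there is a left $\cp$-approximation $X[-m]\to P$, and the cocone $X_1$ of $X\to P[m]$ satisfies $X_1[1-m]\in\cz_-$. Moreover $X_1\in P[m-1]*X\subseteq\cz_+$. After finitely many steps we reach an object of $\cz$.

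(2) A deflation $P\to X$ in $\ch$ with $P\in\cp$ is a right $\cp$-approximation, since $\Hom_\cc(\cp,\ch[1])=0$. Conversely, the long exact sequences show that the cocone of a right $\cp$-approximation of $X\in\cz$ lies in $\cz$. So the assertion follows from Proposition~\ref{prop:approx} and its dual.

(3) The objects of $\cp$ are projective and injective in $\ch$. A deflation onto a projective object splits, and dually. Thus (2) gives (a)$\Leftrightarrow$(c). By (1), condition (b) means that \eqref{eq:negative} holds for every $X\in\ct$. Shifting $X$, this is equivalent to the finiteness of all $b_j(X)$ and $b_j(X^\vee)$, and hence to (c) by Proposition~\ref{prop:approx} and its dual. Finally, conflations in $\ch$ are sent to triangles of $\oc$ and $\cp$ is sent to zero. So the induced functor on the stable category is a triangle functor, as in \cite[Theorem~3.6]{IY18}.
\end{proof}

\section{Cluster-tilting subcategories}\label{sec:CT}

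In this section we do not assume \eqref{eq:O}. Fix $n\ge1$.

\begin{Def}
A subcategory $\mathcal U\subseteq\ch$ is \emph{$n$-cluster-tilting} if it is functorially finite in $\ch$ and
\begin{align*}
\mathcal U&=\{X\in\ch\mid\Hom_\cc(\mathcal U,X[j])=0\text{ for }0<j<n\}\\
&=\{X\in\ch\mid\Hom_\cc(X,\mathcal U[j])=0\text{ for }0<j<n\}.
\end{align*}
\end{Def}

In the situation of Theorem~\ref{thm:Frobenius}(3), Lemma~\ref{lem:IY} shows that this is the usual notion for the Frobenius category $\ch$.

\begin{Lem}\label{lem:C}
Condition \condC- holds if and only if every finitely presented $\cm$-module vanishing on $\cp$ is finite dimensional. In this case $\tau^{>0}X\in\cn$ for every $X\in\cz_+$.
\end{Lem}

\begin{proof}
By \eqref{eq:hom}, the category $\cm$ is the direct sum of the mutually orthogonal subcategories $\cm_I=\add\{M_p\mid p\in I\}$, where $I$ runs through the fibres of $f$. If the interval $I$ is bounded below, all finitely generated $\cm_I$-modules are finite dimensional.

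There is a fibre $I$ which is not bounded below if and only if $f$ is bounded below. For this fibre, $\cm_I$-modules are the graded $H^0(A)$-modules concentrated in Adams degrees in $I$, and $\Hom(-,M_p)$ corresponds to $H^0(A)(-p)$. Every finitely presented graded $H^0(A)$-module has an Adams shift whose generators and relations have degrees in $I$. This proves the first assertion.

Let $X\in\cz_+\cap\cd^{\le m}$ with $m>0$. Then $H_f^m(X)$ is finitely presented and vanishes on $\cp$, so it lies in $\ca\subseteq\ct$. Hence $\tau^{\le m-1}X\in\cz_+$, and we conclude by induction on $m$.
\end{proof}

Put $\Phi=(-)^\vee[n+1]$. If $\Phi$ takes $\ca$ into the heart of $\cd^\Z(A^\op)$, then it is exact and fully faithful on $\ca$. Since objects of $\cn$ are bounded, we then also have
\begin{equation}\label{eq:Phi}
H^j_{f^\circ}(F^\vee)\cong\Phi\bigl(H_f^{n+1-j}(F)\bigr)\qquad(F\in\cn).
\end{equation}

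\begin{Lem}\label{lem:G}
Condition \condG\ holds if and only if $\Phi$ takes the simple objects of $\ca$ to simple objects of $\ca^\circ$. In this case \eqref{eq:O} holds, $(A^\op,e,f^\circ)$ satisfies \condG, and $(-)^\vee$ induces a duality between $\cc$ and $\cc^\circ$ which takes $\ch$ to $\ch^\circ$.
\end{Lem}

\begin{proof}
Suppose that $L^\vee$ is a simple module in bidegree $(a_L,d_L+1)$. Then $\Phi(L(-p)[f(p)])$ lies in bidegree $(a_L-p,\,d_L+f(p)-n)$. It belongs to the heart exactly when $d_L+f(p)-n+f^\circ(a_L-p)=0$, which is the equation in \condG. This proves the equivalence.

As $(-)^\vee$ is a duality compatible with both shifts, the resulting map from unfrozen simple right modules to unfrozen simple left modules is injective on isomorphism classes. These two finite sets have the same size, so the map is bijective. Hence \condG\ holds on the other side, and $\cn^\vee=\cn^\circ$. The remaining assertions follow from this equality.
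\end{proof}

\begin{Thm}\label{thm:CT}
The following are equivalent.
\begin{itemize}
\item[(a)] The functor $\rho$ is bijective on $\Hom(\cm,\cm[j])$ for all $j\le0$, and $\cm$ is an $n$-cluster-tilting subcategory of $\ch$.
\item[(b)] Conditions \condG, \condC- and \condC+ hold.
\end{itemize}
\end{Thm}

\begin{proof}[Proof of \textup{(b)$\Rightarrow$(a)}]
By Lemma~\ref{lem:G}, condition \eqref{eq:O} holds. So $\ch$ has the same objects as $\cz$, and it contains $\cm$. By \eqref{eq:Phi}, for $F\in\cn$ we have
\begin{equation}\label{eq:N1}
F\in\cn^{\le1}\iff\Hom(F,\cm[j])=0\text{ for all }j\le n-1.
\end{equation}
Lemma~\ref{lem:compare} now shows that $\rho$ is bijective on $\Hom(\cm,\cm[j])$ for $j\le n-1$. In particular, $\Hom_\cc(\cm,\cm[j])=0$ for $0<j<n$, and $\cm$ is closed under direct summands in $\cc$.

Let $X\in\ch$. By Lemma~\ref{lem:C}, we may replace $X$ by $\tau^{\le0}X$ and assume that $X\in\ct_+$. We have $X[1-n]\in\cz_-$. Apply Lemma~\ref{lem:C} to $(X[1-n])^\vee\in\cz_+^\circ$, and dualize its truncation triangle. We obtain a triangle
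\[F\longrightarrow X\longrightarrow X'\longrightarrow F[1]\]
with $X'\in\ct_-[n-1]$, $F\in\cn$ and $\Hom(F,\cm[j])=0$ for $j\le n-1$. By \eqref{eq:N1}, we have $F[1]\in\ct_+$, and hence $X'\in\ct_+$. So $X$ is isomorphic in $\cc$ to $X'\in\cm*\cdots*\cm[n-1]$.

Choose a triangle $M\to X'\to K\to M[1]$ with $M\in\cm$ and $K\in\cm[1]*\cdots*\cm[n-1]$, where $K=0$ if $n=1$. Since $\Hom_\cc(\cm,K)=0$, the first map is a right $\cm$-approximation in $\cc$. If $\Hom_\cc(X,\cm[j])=0$ for $0<j<n$, then $X'\to K$ vanishes in $\cc$, so $X$ is a direct summand of $M$. Covariant finiteness and the other equality follow from the same argument for $(A^\op,e,f^\circ)$ and Lemma~\ref{lem:G}.
\end{proof}

\begin{proof}[Proof of \textup{(a)$\Rightarrow$(b)}]
Since $\cm\subseteq\ch$, the functor $\rho$ is bijective on $\Hom(\cm,\cp[j])$ for all $j\in\Z$. It is therefore bijective on $\Hom(X,\cp[j])$ for all $X\in\ct$. Taking $X\in\cn$ gives \eqref{eq:O}.

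\smallskip
\emph{Step 1: $\Hom(\ca,\cm[j])=0$ for $j\le n$.}
Consider the objects $X$ such that $\rho$ is bijective on $\Hom(X,\cm[j])$ for $j\le n-1$ and injective for $j=n$. This class contains $\cm$ and is closed under $[1]$. By the five lemma it is closed under extensions. So it contains $\ct_+\supseteq\ca$. The claim follows, since the objects of $\ca$ vanish in $\cc$. As a consequence,
\begin{equation}\label{eq:step1}
\Hom(\cn^{\le1},\ct_-[n-1])=0.
\end{equation}

\smallskip
\emph{Step 2: $\Hom(\ca,\cm[j])=0$ for $j>n+1$.}
Let $F\in\ca$. Since $F\in\ct_+$, there is a triangle
\[F[-n-1]\longrightarrow K\longrightarrow W[-n]\longrightarrow F[-n]\]
with $W\in\cm*\cdots*\cm[n]$ and $K\in\ct_+$. We have $W[-n]\in\ct_-$ and $\cn\subseteq\cz_-$, so $K\in\cz$. For $j\le n-1$, the object $F[j-n-1]$ lies in $\cd^{\ge2}$. Together with \eqref{eq:step1}, this gives $\Hom(\cn^{\le1},K[j])=0$. By Lemma~\ref{lem:compare},
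\[\Hom_\cc(\cm,K[j])=\Hom(\cm,K[j])=0\qquad(0<j<n).\]
Thus $K$ is isomorphic in $\cc$ to some $M\in\cm$. Lemma~\ref{lem:compare} applies to all morphisms among $K$ and $M$, so $K\cong M$ in $\ct$. Hence $F\in\cm*\cdots*\cm[n+1]$, which proves the claim.

By Steps 1 and 2 and \eqref{eq:O}, the functor $\Phi$ takes $\ca$ to $\cm^\circ$-modules vanishing on $\cp^\circ$. These modules are perfect, hence finitely presented, and \eqref{eq:Phi} is available.

\smallskip
\emph{Step 3: every $X\in\ch$ is isomorphic in $\cc$ to an object of $\ct_-$.}
Starting with $X^0=X$, complete left $\cm$-approximations to triangles
\[X^i\longrightarrow M^i\longrightarrow X^{i+1}\longrightarrow X^i[1]\]
in $\cc$. Since $\cp\subseteq\cm$, every $X^i$ lies in $\ch$. Induction gives $\Hom_\cc(X^i,\cm[j])=0$ for $1\le j\le i\le n-1$, so $X^{n-1}\in\cm$. Suppose that $X^{i+1}$ has been replaced by an isomorphic object of $\ct_-$. Then $M^i\to X^{i+1}$ lifts to $\ct$ by \eqref{eq:step1} and Lemma~\ref{lem:compare}. The cocone of the lift lies in $\ct_-$ and is isomorphic to $X^i$ in $\cc$. Descending induction proves the claim.

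\smallskip
\emph{Step 4: every finitely presented $\cm^\circ$-module $V$ vanishing on $\cp^\circ$ lies in $\Phi(\ca)$.}
A presentation of $V$ gives an object $Y\in\cm^\circ[-1]*\cm^\circ$ with $H^1_{f^\circ}(Y)=V$. Since $V$ vanishes on $\cp^\circ$, we have $Y\in\cz^\circ$. So $Y=X^\vee$ with $X\in\ct_+\cap\cz$. By Step 3, there is an isomorphism $X\to X'$ in $\cc$ with $X'\in\ct_-$. It lifts to $\ct$ by \eqref{eq:step1} and Lemma~\ref{lem:compare}, and the cocone $F$ of the lift lies in $\cn$. In the dual triangle
\[X'^\vee\longrightarrow Y\longrightarrow F^\vee\longrightarrow X'^\vee[1],\]
the first term lies in $\ct_+^\circ$. Therefore $V\cong H^1_{f^\circ}(F^\vee)\cong\Phi(H_f^n(F))$.

\smallskip
\emph{Step 5: conclusion.}
Let $E\in\ca$ be simple. The non-zero finitely generated module $\Phi(E)$ has a simple quotient $E'$, which lies in $\ca^\circ$. By smoothness $E'$ is perfect, hence finitely presented. So $E'=\Phi(F)$ with $F\in\ca$, by Step 4. The surjection $\Phi(E)\to\Phi(F)$ comes from a non-zero morphism $F\to E$, which is an epimorphism. Since $\Phi$ is exact, $\Phi(E)\to\Phi(F)$ is also injective. Thus $\Phi(E)\cong E'$, and Lemma~\ref{lem:G} gives \condG.

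It follows that $\Phi(\ca)=\ca^\circ$, so Step 4 and Lemma~\ref{lem:C} give \condC+. By Lemma~\ref{lem:G}, condition (a) also holds for $(A^\op,e,f^\circ)$. Applying the argument to this triple gives \condC-.
\end{proof}

\section{The relative Calabi--Yau case}\label{sec:CY}

In this section Assumption~\ref{ass:CY} is in force and $B\not\simeq0$, so that $\cn\ne0$. Put
\[n_p=d+f(p)-f(p-a).\]
Since $A_\alpha\cong A$ and $(eA)_\alpha\cong eA$, we have
\begin{equation}\label{eq:Serre}
\bS M_p\cong M_{p-a}[n_p+1],\qquad \bS P_p\cong P_{p-a}[n_p+1].
\end{equation}

\begin{Lem}\label{lem:CY}
\begin{enumerate}
\item Condition \eqref{eq:O} holds, and \condG\ holds if and only if $n_p=n$ for all $p$.
\item We have $a\ge0$, and hence $n_p\ge d$ for all $p$.
\item If $d\ge1$, then $\rho$ is bijective on $\Hom(\cm,\cm[j])$ for all $j\le0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $L$ be an unfrozen simple module. There are isomorphisms of left $H^0(A)_0$-modules
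\[H^j(L^\vee)_p=\Hom(L,A(p)[j])\cong D\Hom(A(p)[j],L_\alpha(a)[d+1]).\]
So $L^\vee$ is the unfrozen simple module $D(L_\alpha)$ placed in bidegree $(a,d+1)$. This proves (1).

The space $\Hom(L,L_\alpha(a)[d+1])$ is dual to $\Hom(L,L)$, so it is non-zero. The bar resolution of $L$ lies in non-positive Adams degrees, and $L_\alpha(a)$ lies in Adams degree $-a$. This proves (2).

For $F\in\cn^{\le1}$ and $j\le0$, formula \eqref{eq:Serre} gives
\[D\Hom(F,M_{p-a}[j])\cong\Hom(M_p,F[n_p+1-j])=0,\]
because $n_p+1-j\ge2$. So (3) follows from Lemma~\ref{lem:compare}.
\end{proof}

The category $\oc$ does not depend on $f$. It is Hom-finite, with Serre functor induced by $\bS[-1]$:
\begin{equation}\label{eq:stableSerre}
D\Hom_{\oc}(X,Y)\cong\Hom_{\oc}(Y,\bS X[-1])\qquad(X,Y\in\ct).
\end{equation}
This is the case $f(p)=p$ of \cite[Theorem~4.11(1)]{FW}, and it is an application of \cite[Theorem~2.12]{IY20} to $\per^\Z(B)$. Indeed, by \eqref{eq:O} and Lemma~\ref{lem:quotients}, the functor $\bS$ and the relative Serre duality descend to the Hom-finite Krull--Schmidt category $\per^\Z(B)$. For $f(p)=p$, Lemma~\ref{lem:finite} shows that the $t$-structure restricts to $\per^\Z(B)$, with coaisle contained in $\pvd^\Z(B)$. The corresponding silting subcategory is a direct sum of copies of $\operatorname{proj}H^0(B)_0$, hence a dualizing variety. These are the hypotheses of the cited theorem.

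A priori, $\ch$ could be Frobenius with more projective--injectives than $\cp$. The next result excludes this.

\begin{Prop}\label{prop:proj}
If $d\ge1$, then every projective object and every injective object of $\ch$ belongs to $\cp$.
\end{Prop}

\begin{proof}
Let $Q\in\ch$ be projective, so that $\Hom_\cc(Q,\ch[1])=0$. Put $W=\bS Q[-2]$. By \eqref{eq:Serre} and Lemma~\ref{lem:CY}(2),
\[\Hom(P_{p-a},W[j])\cong\Hom(P_p,Q[n_p+j-1])=0\qquad(j>0).\]
Thus $W\in\cz_+$. Lemma~\ref{lem:IY} and \eqref{eq:stableSerre} give
\begin{equation}\label{eq:ZW}
\Hom_{\oc}(Z,W)\cong D\Hom_{\oc}(Q,Z[1])=0\qquad(Z\in\cz).
\end{equation}

We claim that $\Hom_{\oc}(Y,W)=0$ for every $Y\in\ct_-$. By Lemma~\ref{lem:IY}, a morphism $Y\to W$ in $\oc$ lifts to $\cc$. So it is represented by morphisms $Y\to X\leftarrow W$ of $\ct$, where the second has cone in $\cn$. Then $X\in\cz_+$. By Lemma~\ref{lem:trunc}, the map $Y\to X$ factors through an object of $\cz$, and the claim follows from \eqref{eq:ZW}. By \eqref{eq:stableSerre}, we conclude that
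\begin{equation}\label{eq:QT}
\Hom_{\oc}(Q,\ct_-[1])=0.
\end{equation}

Lemma~\ref{lem:trunc} also provides a conflation $Q''\to Q'\to Q$ in $\ch$ with $Q'\in\ct_-\subseteq\ct_-[1]$. It splits, so $Q$ is a direct summand of $Q'$. By \eqref{eq:QT}, the object $Q$ vanishes in $\oc$. Its identity therefore factors through $\cp$, by Lemma~\ref{lem:IY}, and $Q\in\cp$.

The argument for an injective object $Q$ is dual, using $\bS^{-1}Q[2]\in\cz_-$.
\end{proof}

\begin{Thm}\label{thm:CY}
Suppose that $d\ge1$.
\begin{enumerate}
\item We have $\operatorname{proj}\ch=\operatorname{inj}\ch=\cp$. The category $\ch$ has enough projectives if and only if \condF- holds, and enough injectives if and only if \condF+ holds. So it is Frobenius if and only if both hold. In this case $\ch/[\cp]$ is triangle equivalent to $\oc$, with Serre functor $(-)_\alpha(a)[d]$.
\item For $n\ge1$, the subcategory $\cm$ is $n$-cluster-tilting in $\ch$ if and only if $f(p)-f(p-a)=n-d$ for all $p$ and \condC-, \condC+ hold. This forces $n\ge d$. If $n>d$, the equation for $f$ implies \condC\pm\ and \condF\pm.
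\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:proj}, Theorem~\ref{thm:Frobenius} and \eqref{eq:stableSerre}. Part (2) follows from Theorem~\ref{thm:CT} and Lemma~\ref{lem:CY}. For the last assertion, note that $f$ is unbounded in both directions if $f(p)-f(p-a)$ is a positive constant.
\end{proof}

\begin{Rem}\label{rem:FW}
If $\dim_kH^0(B)<\infty$, then \condF\pm\ hold by Lemma~\ref{lem:finite}. Conditions \condC\pm\ hold as well, since a finitely generated $H^0(A)$-module annihilated by $e$ is finitely generated over $H^0(B)$. Thus \eqref{eq:FW} implies all four conditions. Theorems~\ref{thm:Frobenius} and~\ref{thm:CT}, together with Lemma~\ref{lem:CY}(1), then give the Frobenius and cluster-tilting assertions of \cite[Theorem~4.11]{FW} for every $d$, with no Noetherian or approximation hypothesis.
\end{Rem}

\begin{Rem}
Neither the hypothesis $d\ge1$ in Theorem~\ref{thm:CY}(2) nor the bijectivity condition in Theorem~\ref{thm:CT}(a) can be omitted. Let $A=k[x]$ with $x$ in bidegree $(-1,0)$ and let $e=0$, so that $a=1$ and $d=0$. Then $\ch=\cc\simeq\cd^b(\operatorname{mod}k)$, and every $A(p)$ corresponds to $k$. For $f(p)=\lfloor p/2\rfloor$, the additive closure of the image of $\cm_f$ is all of $\cc$. So it is $1$-cluster-tilting, although $f(p)-f(p-1)$ is not constant.
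\end{Rem}

\section{Examples}\label{sec:examples}

\subsection{Quotient singularities}
\begin{Ex}
Let $k$ have characteristic zero, and let $G\subseteq\mathrm{SL}_N(k)$ be a non-trivial finite subgroup. Put $A=k[x_1,\dots,x_N]\#G$, with the variables in bidegree $(-1,0)$, and $e=|G|^{-1}\sum_{g\in G}g$. The Koszul resolution shows that $A$ is smooth and satisfies Assumption~\ref{ass:CY} with $a=N$ and $d=N-1$; see the proof of \cite[Corollary~4.21]{FW}. We do not assume that the singularity is isolated.

By Corollary~\ref{cor:noetherian} and Theorem~\ref{thm:CY}, the category $\ch_f^\Z(A,e)$ is Frobenius with stable category $\cc^\Z(B)$ for every $f$. On the other hand, $A/AeA$ is finitely presented on both sides. So $\cm_0$ is $(N-1)$-cluster-tilting if and only if $A/AeA$ is finite dimensional.
\end{Ex}

\subsection{Relative Ginzburg algebras}
Let $A$ be the graded relative $(d+1)$-dimensional Ginzburg dg algebra of a bigraded ice quiver with a potential of Adams degree $-a$, as in \cite[Section~2.3]{FW}. An unfrozen arrow $\gamma$ of bidegree $(p,q)$ has an opposite arrow $\gamma^*$ of bidegree $(-a-p,\,1-d-q)$. We suppose that $A$ lies in non-positive bidegrees and that $\dim_kH^0(A)_0<\infty$. The algebra $A$ is smooth, and its relative Calabi--Yau structure gives Assumption~\ref{ass:CY}; see \cite[Corollary~3.13]{Wu23} and \cite[Proposition~2.8 and Remark~2.9]{FW}. The quotient $B$ is the Ginzburg dg algebra obtained by deleting the frozen vertices \cite[Remark~2.5]{FW}.

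Suppose further that no arrow joins two frozen vertices and that the potential avoids the frozen vertices. Then all generators of $A$ incident with a frozen vertex $v$ are closed. The kernel of the map from $e_vA$ to the simple module $L_v$ is therefore $\bigoplus_\gamma\gamma A$, where $\gamma$ runs through the generators lying in $e_vA$. If $\gamma\in e_vAe_u$ has bidegree $(p,q)$, then $\gamma A\cong e_uA(-p)[-q]$. Hence
\begin{equation}\label{eq:framing}
L_v\lten_AB\simeq\bigoplus_\gamma e_uB(-p)[1-q].
\end{equation}
For an unfrozen vertex $u$, we have $L_u\lten_AB\simeq L_u$. The same formulas hold for left modules.

\begin{Lem}\label{lem:framed}
Suppose that, for every unfrozen vertex $u$, each of $e_uAe$ and $eAe_u$ contains a generator of cohomological degree $0$. Then \condC- and \condC+ hold for every $f$.
\end{Lem}

\begin{proof}
Let $V$ be a finitely presented graded $H^0(A)$-module with $Ve=0$. Choose $Y\in\cm_0*\cm_0[1]$ with $H^0(Y)=V$. The map $H^{-1}(Y\lten_AS)\to H^{-1}(V\lten_AS)$ is surjective, so its target is finite dimensional. Now $V\lten_AS\simeq V\lten_B(B\lten_AS)$. By the left-hand version of \eqref{eq:framing}, each $Ve_u$ is, up to Adams shift, a direct summand of $H^{-1}(V\lten_AS)$. So $V$ is finite dimensional. The argument for left modules is the same.
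\end{proof}

\begin{Ex}[Framed quivers]
Let $Q$ be a connected acyclic quiver, and let $A=\Gamma_Q^{\mathrm{fr}}$ be the relative $2$-Calabi--Yau completion of its framed quiver, as in \cite[Section~4.2]{FW}. Here $a=d=1$, and $H^0(B)$ is the preprojective algebra of $Q$. The framing arrows and their opposites have cohomological degree $0$. By Lemma~\ref{lem:framed} and Theorem~\ref{thm:CY}, the subcategory $\cm_f$ is $n$-cluster-tilting if and only if $f(p)=(n-1)p+c$ for some $c$. In particular,
\[\ch_0^\Z(A,e)=\cm_0\]
for every $Q$. For Dynkin quivers, this is \cite[Theorem~4.18(4)]{FW}.

Suppose that $Q$ is not Dynkin. Then $H^0(B)$ is infinite dimensional, and by \eqref{eq:framing} so are $H^{-1}(S\lten_AB)$ and $H^{-1}(B\lten_AS)$. Thus $\ch_f^\Z(A,e)$ has enough projectives exactly when $f$ is unbounded below, and enough injectives exactly when $f$ is unbounded above. All four combinations occur for the same pair $(A,e)$.
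\end{Ex}

\begin{Ex}[Vector bundles on the projective plane]
Take an unfrozen vertex $1$ with loops $x,y,z$, a frozen vertex $0$, and arrows $0\to1$ and $1\to0$. Give all five arrows bidegree $(-1,0)$, and take the potential $xyz-xzy$. Then $a=3$, $d=2$, $B\simeq k[x,y,z]$ and $\oc\simeq\cd^b(\operatorname{coh}\mathbb P^2)$. For $Y\in\per^\Z(B)$, the left-hand version of \eqref{eq:framing} gives
\[Y\lten_AS\simeq(Y\lten_Bk)\oplus Y(1)[1]\oplus Y(2)[2],\]
and similarly for $Y^*$. For $f=0$, condition \eqref{eq:image} says that the complex of sheaves defined by $Y$ and its derived dual both have cohomology in non-positive degrees. This means that the complex is a vector bundle. By Theorem~\ref{thm:Frobenius},
\[\ch_0^\Z(A,e)/[\cp_0]\simeq\operatorname{vect}\mathbb P^2.\]
The category $\ch_0^\Z(A,e)$ is not Frobenius, but $\cm_0$ is $2$-cluster-tilting in it by Lemma~\ref{lem:framed} and Theorem~\ref{thm:CY}. The image of $\cm_0$ consists of the direct sums of line bundles. We recover Horrocks' splitting criterion for $\mathbb P^2$, in the cluster-tilting form given in \cite{HIMO}.
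\end{Ex}

\begin{Ex}[Functorial finiteness is not sufficient]
Let $m\ge1$, $d=2m+1$ and $a=1$. Take an unfrozen vertex $1$ with a loop $x$ of bidegree $(-1,0)$, a frozen vertex $0$, an arrow $\eta\colon0\to1$ of bidegree $(0,-m)$, and the zero potential. Then $x^*$ has bidegree $(0,-2m)$ and $\eta^*$ has bidegree $(-1,-m)$. We obtain
\[H^0(A)=ke\times k[x],\qquad H^0(B)=k[x].\]
So $H^0(A)$ is Noetherian, and by \eqref{eq:hom} the subcategory $\cp_f$ is functorially finite in $\cm_f$ for every $f$. By \eqref{eq:framing}, each of $S\lten_AB$ and $B\lten_AS$ is the direct sum of $k$ and an Adams shift of $B[m+1]$. Their cohomology is finite dimensional in degrees $\ge-m$ and infinite dimensional in degree $-m-1$. Hence $\ch_f^\Z(A,e)$ is Frobenius only if $f$ is unbounded in both directions. Since $m$ is arbitrary, \condF\pm\ cannot be tested in any fixed finite range of degrees.

For $f(p)=\max(p,0)$, this example satisfies the hypotheses listed in the introductory statement \cite[Theorem~1.2]{FW}, yet $\ch_f^\Z(A,e)$ does not have enough projectives. That statement must therefore be read with the condition at $-\infty$ from \cite[Assumption~4.1(A2)]{FW}, which is part of the full statement \cite[Theorem~4.11]{FW}.
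\end{Ex}

\begin{thebibliography}{99}

\bibitem{Amiot}
Claire Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier (Grenoble) 59 (2009), no.~6, 2525--2590.

\bibitem{AGH}
Benjamin Antieau, David Gepner and Jeremiah Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019), 241--300.

\bibitem{BMRRT}
Aslak Bakke Buan, Bethany Rose Marsh, Markus Reineke, Idun Reiten and Gordana Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), no.~2, 572--618.

\bibitem{FW}
Li Fan and Yilin Wu, \emph{Graded Higgs categories}, arXiv:2611.41480.

\bibitem{Guo}
Lingyan Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra 215 (2011), no.~9, 2055--2071.

\bibitem{HIMO}
Martin Herschend, Osamu Iyama, Hiroyuki Minamoto and Steffen Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, arXiv:1409.0668.

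\bibitem{Iyama}
Osamu Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007), no.~1, 51--82.

\bibitem{IY18}
Osamu Iyama and Dong Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), no.~11, 7861--7898.

\bibitem{IY20}
Osamu Iyama and Dong Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot--Guo--Keller}, Amer. J. Math. 142 (2020), no.~5, 1641--1659.

\bibitem{KY}
Martin Kalck and Dong Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016), 973--1021.

\bibitem{KW}
Bernhard Keller and Yilin Wu, \emph{Relative cluster categories and Higgs categories with infinite-dimensional morphism spaces}, with an appendix by Chris Fraser and Bernhard Keller, arXiv:2307.12279.

\bibitem{NP}
Hiroyuki Nakaoka and Yann Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), no.~2, 117--193.

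\bibitem{Schlichting}
Marco Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. 253 (2006), 97--134.

\bibitem{Thomason}
Robert W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem{Tomonaga}
Ryu Tomonaga, \emph{Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.

\bibitem{Wu23}
Yilin Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. 424 (2023), Paper No.~109040.

\bibitem{Wu25}
Yilin Wu, \emph{Silting reduction, relative AGK's construction and Higgs construction}, arXiv:2510.00470.

\end{thebibliography}

\end{document}
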